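\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\rank}{rank}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Similarity of Canonical Models for Bi-Isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 47A45. Secondary: 47A20, 30H05}

\keywords{Bi-isometry, characteristic function, similarity, commutant
lifting, condition number, stable rank}

\begin{abstract}
The characteristic function of Bercovici, Douglas and Foias determines a
$\{0\}$-pure bi-isometry up to unitary equivalence. This is shown to be the
limiting case of a sharp theorem about similarity. If two characteristic
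functions are similar with condition number $\kappa$, then the
bi-isometries, enlarged by a fixed trivial summand, are similar with
condition number at most $\exp\mu(1/\kappa)<4\kappa$, where $\mu$ is the
modulus of the Gr\"otzsch ring. This bound is attained for every $\kappa$.
The summand cannot be omitted in general, but when the defect has bounded
rank a complete set of similarity invariants is obtained without it. Both
results are proved for the inductive model of any number of commuting
isometries.
\end{abstract}
\maketitle

\section{Introduction}

One consequence of the von Neumann--Wold decomposition is that similar
isometries are unitarily equivalent. This is no longer true for
bi-isometries, that is, for pairs of commuting isometries. A structure
theory for such pairs therefore has two classification problems to solve.

The problem of unitary equivalence is well understood. One solution is due
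to Berger, Coburn and Lebow \cite{BCL}. Another was given by Bercovici,
Douglas and Foias \cite{BDF}, who construct a bi-isometry
$\mathbb{W}(\Theta)$ from each contractive analytic operator function
$\Theta$ on the unit disk. Their main theorem says that every $\{0\}$-pure
bi-isometry arises in this way, and that $\mathbb{W}(\Theta)$ and
$\mathbb{W}(\Theta')$ are unitarily equivalent exactly when $\Theta$ and
$\Theta'$ are. Later work on these models, such as \cite{BS,GS,MSS}, is
also concerned with unitary invariants. For similarity, it is observed in
\cite[Section 6]{BDF} that one needs a bounded analytic function $\Xi$, with
bounded inverse, such that $\Xi\Theta=\Theta'\Xi$. This is clearly enough
when both functions are inner. Otherwise the model space has a second
component. The commutant lifting theorem extends $\Xi$ to that component,
but the extension need not be invertible. Isometric extensions were studied
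in \cite{BDF2}. We know of no earlier treatment of invertible ones.

In this paper we show that the classification in \cite{BDF} is the endpoint
of a sharp inequality. Write $\cond$ for the infimum of $\|X\|\|X^{-1}\|$
over all similarities $X$ between two objects. There is a fixed bi-isometry
$\mathbb{L}_{\infty}$, whose characteristic function acts on the zero space,
such that
\begin{equation}\label{eq:main}
\cond(\Theta,\Theta')\le
\cond(\mathbb{W}(\Theta)\oplus\mathbb{L}_{\infty},
\mathbb{W}(\Theta')\oplus\mathbb{L}_{\infty})
\le G(\cond(\Theta,\Theta'))
\end{equation}
for all $\Theta$ and $\Theta'$. Here $G(\kappa)=\exp\mu(1/\kappa)$, and
$\mu$ is the modulus of the Gr\"otzsch ring, so that $G(1)=1$ and
$G(\kappa)<4\kappa$. Neither inequality can be improved for any value of
$\cond(\Theta,\Theta')$.

Section 2 contains preliminaries. In Section 3 we prove the inequality in the
generality of \cite[Theorem 3.1]{BDF}, where an $(n+1)$-isometry is described
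by a contraction commuting with an $n$-isometry. The argument lifts an
operator and its inverse separately, combines the two liftings into a single
contraction, and applies to this contraction an extremal matrix function.
Without the estimate, the existence of a similarity after summands are added
is an instance of Schanuel's lemma from homological algebra. The extremal
function is built from the conformal map of an ellipse. Related uses of the
ellipse occur in \cite{ALY,Cr}, and dilations which control both an operator
and its inverse, with no intertwining condition, are studied in \cite{MP}.

In Section 4 we remove the extra summand under a finiteness assumption. The
algebraic mechanism is the one used by Warfield \cite{Wa} for presentations
of modules, and the analytic input is Treil's theorem \cite{Tr} on the stable
rank of $H^{\infty}$. In Section 5 we specialize to bi-isometries and obtain
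\eqref{eq:main}. We also show that, when the rank of
$I-\Theta(\zeta)^{*}\Theta(\zeta)$ is essentially bounded on the circle, this
rank function and the similarity class of $\Theta$ form a complete set of
similarity invariants for $\mathbb{W}(\Theta)$. This covers all matrix-valued
characteristic functions. For earlier work on the similarity of models of a
single contraction, see \cite{Kr,NF}.

Section 6 is devoted to examples. They show that \eqref{eq:main} is sharp,
and that the classification without $\mathbb{L}_{\infty}$ fails for infinite
rank. We have not decided whether that classification holds when the rank is
finite almost everywhere but unbounded.

\section{Preliminaries about intertwining operators}

All Hilbert spaces are complex and separable. Given two families
$\mathbb{F}=(F_{i})$ and $\mathbb{F}'=(F'_{i})$ of operators,
$\mathcal{I}(\mathbb{F},\mathbb{F}')$ is the set of bounded operators $X$
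such that $XF_{i}=F'_{i}X$ for all $i$. Its invertible elements are called
\emph{similarities}, and we set
\[
\cond(\mathbb{F},\mathbb{F}')=\inf\{\|X\|\|X^{-1}\|:
X\in\mathcal{I}(\mathbb{F},\mathbb{F}')\text{ invertible}\}.
\]
This is $\infty$ if the families are not similar, and it is taken to be $1$
if both act on the zero space. A similarity can always be rescaled so that
$\|X\|=\|X^{-1}\|$.

Fix $n\ge1$. As in \cite{BDF}, $n$ may be any nonzero ordinal. Let
$\mathbb{W}=(W_{k})_{0\le k\le n}$ be an $(n+1)$-isometry, that is, a family
of commuting isometries, on $\mathfrak{K}$. Denote by $\mathfrak{M}$ the
intersection of the ranges of all finite products of the operators $W_{k}$,
$k<n$. This is the largest subspace which reduces these operators to
unitaries \cite[Theorem 2.1]{BDF}, and it is invariant for $W_{n}$. Let $P$
be the projection onto $\mathfrak{H}=\mathfrak{K}\ominus\mathfrak{M}$, and set
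\[
\mathbb{V}=(W_{k}|\mathfrak{H})_{k<n},\quad A=PW_{n}|\mathfrak{H},\quad
\mathbb{A}=(\mathbb{V},A),\quad\mathbb{M}=\mathbb{W}|\mathfrak{M}.
\]
We call $\mathbb{A}$ the \emph{characteristic pair} of $\mathbb{W}$ and
$\mathbb{M}$ its \emph{residual part}. We say that $\mathbb{W}$ is
\emph{residual} if $\mathfrak{H}=\{0\}$, and \emph{pure} if it has no nonzero
residual direct summand. Thus pure means $\{0\le k<n\}$-pure in the
terminology of \cite{BDF}. Adding a residual summand does not change the
characteristic pair. The objects attached to a second $(n+1)$-isometry
$\mathbb{W}'$ will carry primes.

Every $Y\in\mathcal{I}(\mathbb{W},\mathbb{W}')$ maps $\mathfrak{M}$ into
$\mathfrak{M}'$. Hence $P'Y=XP$ for a unique
$X\in\mathcal{I}(\mathbb{A},\mathbb{A}')$, and we call $Y$ a \emph{lifting}
of $X$. The passage from $Y$ to $X$ preserves products and does not increase
norms. Therefore
\begin{equation}\label{eq:lower}
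\cond(\mathbb{A},\mathbb{A}')\le
\cond(\mathbb{W}\oplus\mathbb{L},\mathbb{W}'\oplus\mathbb{L}')
\end{equation}
whenever $\mathbb{L}$ and $\mathbb{L}'$ are residual.

Let $(\wt{W}_{k})_{k<n}$ be the minimal unitary extension of
$(W_{k})_{k<n}$. It acts on
$\wt{\mathfrak{K}}=\wt{\mathfrak{H}}\oplus\mathfrak{M}$, where
$\wt{\mathfrak{H}}$ carries the minimal unitary extension of $\mathbb{V}$.
An operator $X$ intertwining two $n$-isometries has a unique extension
$\wt{X}$ intertwining their minimal unitary extensions. We have
$\|\wt{X}\|=\|X\|$, and $\wt{X}$ is isometric if $X$ is
\cite[Theorem 2.5]{BDF}. In particular,
$\wt{\mathbb{W}}=(\wt{W}_{k})_{0\le k\le n}$ is a residual $(n+1)$-isometry.
Note that $\wt{W}_{n}$ need not be unitary. The operator $\wt{P}$ is the
projection onto $\wt{\mathfrak{H}}$, and
\begin{equation}\label{eq:ext}
\wt{P}\wt{W}_{n}=\wt{A}\wt{P},\quad\ker\wt{P}=\mathfrak{M},\quad
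\mathfrak{K}=\{x\in\wt{\mathfrak{K}}:\wt{P}x\in\mathfrak{H}\}.
\end{equation}
The next result is implicit in \cite[Section 3]{BDF}. We include a short
proof.

\begin{lem}\label{lem:lift}
Every $X\in\mathcal{I}(\mathbb{A},\mathbb{A}')$ has a lifting
$Y\in\mathcal{I}(\mathbb{W},\mathbb{W}')$ with $\|Y\|=\|X\|$.
\end{lem}
\begin{proof}
Let $\mathcal{C}$ consist of the operators
$B:\wt{\mathfrak{K}}\to\wt{\mathfrak{K}}'$ such that
\[
B\wt{W}_{n}=\wt{W}'_{n}B,\quad\wt{P}'B=\wt{X}\wt{P},\quad\|B\|\le\|X\|.
\]
By \eqref{eq:ext}, the minimal isometric dilations of $\wt{A}$ and $\wt{A}'$
are direct summands of $\wt{W}_{n}$ and $\wt{W}'_{n}$. Since
$\wt{X}\wt{A}=\wt{A}'\wt{X}$, the commutant lifting theorem
\cite[Theorem II.2.3]{book} shows that $\mathcal{C}$ is not empty. This set
is convex and compact in the weak operator topology, and it is preserved by
the commuting continuous linear maps $B\mapsto\wt{W}'_{k}B\wt{W}_{k}^{*}$,
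$k<n$. The Markov--Kakutani theorem provides a common fixed point $B$. We
have $B\mathfrak{K}\subset\mathfrak{K}'$ by \eqref{eq:ext}, and we take
$Y=B|\mathfrak{K}$.
\end{proof}

Residual families are classified by spectral theory. Let
$\mathbb{L}=(L_{k})$ be such a family on $\mathfrak{L}$. The unitaries
$L_{k}$, $k<n$, commute with $L_{n}$ and $L_{n}^{*}$, so the von
Neumann--Wold decomposition of $L_{n}$ reduces $\mathbb{L}$. One summand, the
\emph{unitary part}, acts on $\bigcap_{j}L_{n}^{j}\mathfrak{L}$. The other,
the \emph{shift part}, acts on $H^{2}(\ker L_{n}^{*})$. There $L_{n}$ is
multiplication by the variable, and the other operators act on the
coefficients through their restrictions to $\ker L_{n}^{*}$.

\begin{lem}\label{lem:residual}
Similar residual families are unitarily equivalent.
\end{lem}
\begin{proof}
A similarity restricts to a similarity of the unitary parts. It also induces
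a similarity of the unitary families acting on
$\mathfrak{L}/L_{n}\mathfrak{L}$ and $\mathfrak{L}'/L'_{n}\mathfrak{L}'$, and
these determine the shift parts. Finally, a similarity of unitary families
intertwines their adjoints as well, so its polar decomposition yields a
unitary equivalence.
\end{proof}

Each $W_{k}$ maps $\bigcap_{j}W_{n}^{j}\mathfrak{M}$ onto itself. The unitary
part of $\mathbb{M}$ is therefore a direct summand of $\mathbb{W}$, and it is
absent when $\mathbb{W}$ is pure.

\section{Construction of invertible liftings}

For $0<k<1$ set
\[
\mathsf{K}(k)=\int_{0}^{1}\frac{dt}{\sqrt{(1-t^{2})(1-k^{2}t^{2})}},\qquad
\mu(k)=\frac{\pi}{2}\,\frac{\mathsf{K}(\sqrt{1-k^{2}})}{\mathsf{K}(k)},
\]
and define
\[
G(\kappa)=\exp\mu(1/\kappa),\quad1<\kappa<\infty,\qquad
G(1)=1,\quad G(\infty)=\infty.
\]
Standard properties of $\mu$ \cite[Section II.2]{LV} show that $G$ is
continuous and strictly increasing, that $\kappa<G(\kappa)<4\kappa$ for
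$1<\kappa<\infty$, and that
\begin{equation}\label{eq:asymp}
\lim_{\kappa\to\infty}\frac{G(\kappa)}{\kappa}=4,\qquad
\lim_{\kappa\downarrow1}\,\log G(\kappa)\cdot\log\frac{1}{\kappa-1}
=\frac{\pi^{2}}{2}.
\end{equation}
This function enters through the closed elliptical disks
\[
E_{\sigma}=\{u\in\mathbb{C}:|u-1|+|u+1|\le\sigma+\sigma^{-1}\},
\quad\sigma\ge1.
\]
Given $\kappa>1$, we write throughout
\[
r=\kappa^{-1/2},\qquad\rho=G(\kappa)^{1/2}.
\]
By a formula of Schwarz \cite[Chapter VI]{Ne}, the interior of $E_{\rho}$ is
mapped conformally onto the unit disk $\mathbb{D}$ by
\[
u\mapsto\sqrt{k}\,\operatorname{sn}
\Bigl(\frac{2\mathsf{K}(k)}{\pi}\arcsin u,\,k\Bigr),
\quad\text{where }\mu(k)=2\log\rho.
\]
In our case $k=r^{2}$. Denote the inverse map by $a$. It is odd, it is real
and increasing on $(-1,1)$, it extends to a homeomorphism of
$\overline{\mathbb{D}}$ onto $E_{\rho}$, and
\[
a(r)=1,\qquad a(-r)=-1.
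\]

We need the following familiar fact about involutions.

\begin{lem}\label{lem:inv}
\begin{enumerate}
\item[{\rm(1)}] Let
$\Psi=\left[\begin{smallmatrix}\alpha&\beta\\ \gamma&-\alpha
\end{smallmatrix}\right]$ be a complex matrix with
$\alpha^{2}+\beta\gamma=1$. Then $\|\Psi\|\ge1$ and
$|\alpha-1|+|\alpha+1|\le\|\Psi\|+\|\Psi\|^{-1}$, with equality when
$|\beta|=|\gamma|$.
\item[{\rm(2)}] If a Hilbert space operator $\Psi$ satisfies $\Psi^{2}=I$ and
$\|\Psi\|\le\sigma$, then $\langle\Psi x,x\rangle\in E_{\sigma}$ for every
unit vector $x$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) the determinant is $-1$, so the singular values are $s=\|\Psi\|$ and
$s^{-1}$. It suffices to compare the identities
\begin{align*}
(s+s^{-1})^{2}&=2+2|\alpha|^{2}+|\beta|^{2}+|\gamma|^{2},\\
(|\alpha-1|+|\alpha+1|)^{2}&=2+2|\alpha|^{2}+2|\beta\gamma|.
\end{align*}
In (2), either $\Psi x=\pm x$, or $x$ and $\Psi x$ span a two-dimensional
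invariant subspace on which $\Psi$ has eigenvalues $1$ and $-1$. In the second
case we apply (1) in an orthonormal basis starting with $x$.
\end{proof}

\begin{lem}\label{lem:Phi}
There are even functions $b,c$ in the disk algebra such that $b(\pm r)=0$,
and such that
\[
\Phi(w)=\begin{bmatrix}a(w)&b(w)\\ c(w)&-a(w)\end{bmatrix}
\]
satisfies $\Phi(w)^{2}=I$ and $\|\Phi(w)\|\le\rho$ for $|w|\le1$.
\end{lem}
\begin{proof}
The only zeros of $1-a^{2}$ in $\overline{\mathbb{D}}$ are simple zeros at
$\pm r$. Let $\vartheta(w)=(r^{2}-w^{2})/(1-r^{2}w^{2})$ be the Blaschke
product with these zeros. The even function $(1-a^{2})/\vartheta$ has no
zeros in $\overline{\mathbb{D}}$, so it has a square root $c$ in the disk
algebra. This root is even because $c(0)\ne0$. Set $b=\vartheta c$. Then
$a^{2}+bc=1$, whence $\Phi^{2}=I$. On the unit circle $\mathbb{T}$ we have
$|b|=|c|$ and $|a-1|+|a+1|=\rho+\rho^{-1}$, so $\|\Phi\|=\rho$ there by Lemma
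\ref{lem:inv}(1). The maximum principle finishes the proof.
\end{proof}

We can now lift an operator and its inverse simultaneously.

\begin{thm}\label{thm:lifting}
Let $\mathbb{W}$ and $\mathbb{W}'$ be $(n+1)$-isometries, let $\kappa>1$, and
let $X\in\mathcal{I}(\mathbb{A},\mathbb{A}')$ be a similarity with
$\|X\|,\|X^{-1}\|\le\kappa^{1/2}$.
\begin{enumerate}
\item[{\rm(1)}] The operator $X$ has an invertible lifting
\[
F\in\mathcal{I}(\mathbb{W}\oplus\wt{\mathbb{W}}',
\mathbb{W}'\oplus\wt{\mathbb{W}})
\]
such that $\|F\|,\|F^{-1}\|\le G(\kappa)^{1/2}$.
\item[{\rm(2)}] If $\mathbb{W}$ and $\mathbb{W}'$ are pure, the same is true
with $\wt{\mathbb{W}}$ and $\wt{\mathbb{W}}'$ replaced by their shift parts.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma \ref{lem:lift} provides liftings $Y$ of $X$ and $Z$ of $X^{-1}$, both of
norm at most $1/r$. Consider the contractions
\[
J=r\begin{bmatrix}0&\wt{Z}\\ \wt{Y}&0\end{bmatrix}
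\text{ on }\wt{\mathfrak{K}}\oplus\wt{\mathfrak{K}}',\qquad
J_{0}=r\begin{bmatrix}0&\wt{X}^{-1}\\ \wt{X}&0\end{bmatrix}
\text{ on }\wt{\mathfrak{H}}\oplus\wt{\mathfrak{H}}'.
\]
The first one commutes with $\wt{\mathbb{W}}\oplus\wt{\mathbb{W}}'$, and
$\Pi J=J_{0}\Pi$ for $\Pi=\wt{P}\oplus\wt{P}'$. Since $J_{0}^{2}=r^{2}I$, we
have
\[
\Pi f(J)=\Bigl(\frac{f(r)+f(-r)}{2}\,I+\frac{f(r)-f(-r)}{2r}\,J_{0}\Bigr)\Pi
\]
for polynomials $f$, and hence for all $f$ in the disk algebra. In particular,
\begin{equation}\label{eq:quot}
\Pi a(J)=r^{-1}J_{0}\Pi,\qquad\Pi b(J)=0.
\end{equation}
As $a$ is odd and $b,c$ are even, we can write
\[
a(J)=\begin{bmatrix}0&a_{12}\\ a_{21}&0\end{bmatrix},\quad
b(J)=\begin{bmatrix}b_{1}&0\\ 0&b_{2}\end{bmatrix},\quad
c(J)=\begin{bmatrix}c_{1}&0\\ 0&c_{2}\end{bmatrix}.
\]
The operator $\Phi(J)$ is an involution, and $\|\Phi(J)\|\le\rho$ by the
matrix form of von Neumann's inequality. After a permutation of the four
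summands on which it acts, $\Phi(J)$ becomes
$\left[\begin{smallmatrix}0&F_{2}\\ F_{1}&0\end{smallmatrix}\right]$, where
\begin{align*}
F_{1}&=\begin{bmatrix}a_{21}&b_{2}\\ c_{1}&-a_{12}\end{bmatrix}:
\wt{\mathfrak{K}}\oplus\wt{\mathfrak{K}}'\to
\wt{\mathfrak{K}}'\oplus\wt{\mathfrak{K}},\\
F_{2}&=\begin{bmatrix}a_{12}&b_{1}\\ c_{2}&-a_{21}\end{bmatrix}:
\wt{\mathfrak{K}}'\oplus\wt{\mathfrak{K}}\to
\wt{\mathfrak{K}}\oplus\wt{\mathfrak{K}}'.
\end{align*}
Thus $F_{2}=F_{1}^{-1}$, both operators have norm at most $\rho$, and $F_{1}$
intertwines $\wt{\mathbb{W}}\oplus\wt{\mathbb{W}}'$ with
$\wt{\mathbb{W}}'\oplus\wt{\mathbb{W}}$. According to \eqref{eq:quot},
\[
\wt{P}'(a_{21}x+b_{2}x')=\wt{X}\wt{P}x,\qquad
\wt{P}(a_{12}x'+b_{1}x)=\wt{X}^{-1}\wt{P}'x'
\]
for $x\in\wt{\mathfrak{K}}$ and $x'\in\wt{\mathfrak{K}}'$. These identities
and \eqref{eq:ext} show that $F_{1}$ maps
$\mathfrak{K}\oplus\wt{\mathfrak{K}}'$ into
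$\mathfrak{K}'\oplus\wt{\mathfrak{K}}$, and that $F_{2}$ maps the second space
into the first. The restriction $F$ of $F_{1}$ is therefore invertible, and
the first identity says that it lifts $X$. This proves (1).

For (2), let $\mathfrak{U}=\bigcap_{j}\wt{W}_{n}^{j}\wt{\mathfrak{K}}$, and
define $\mathfrak{U}'$ likewise. The intertwining relations give
$a_{12}\mathfrak{U}'\subset\mathfrak{U}$. The operator $b_{2}$ commutes with
$\wt{W}'_{n}$, and its range lies in $\mathfrak{M}'$ by \eqref{eq:quot}. Hence
\[
b_{2}\mathfrak{U}'\subset\bigcap_{j}(W'_{n})^{j}\mathfrak{M}'=\{0\},
\]
because $\mathbb{W}'$ is pure. Thus $F$ maps $\{0\}\oplus\mathfrak{U}'$ into
$\{0\}\oplus\mathfrak{U}$, and by symmetry $F^{-1}$ maps the second space into
the first. The operator induced by $F$ on the quotients by these reducing
subspaces has the required properties.
\end{proof}

\begin{thm}\label{thm:general}
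Let $\mathbb{W}$ and $\mathbb{W}'$ be $(n+1)$-isometries with characteristic
pairs $\mathbb{A}$ and $\mathbb{A}'$. There is a residual family $\mathbb{L}$
such that
\[
\cond(\mathbb{A},\mathbb{A}')\le
\cond(\mathbb{W}\oplus\mathbb{L},\mathbb{W}'\oplus\mathbb{L})\le
G(\cond(\mathbb{A},\mathbb{A}')).
\]
\end{thm}
\begin{proof}
Let $\mathbb{L}$ be the direct sum of countably many copies of
$\wt{\mathbb{W}}\oplus\wt{\mathbb{W}}'$. The first inequality is
\eqref{eq:lower}. Given $\kappa>\cond(\mathbb{A},\mathbb{A}')$, there is a
similarity $X$ with $\|X\|,\|X^{-1}\|\le\kappa^{1/2}$. Let $F$ be as in
Theorem \ref{thm:lifting}(1). Both $\wt{\mathbb{W}}\oplus\mathbb{L}$ and
$\wt{\mathbb{W}}'\oplus\mathbb{L}$ are unitarily equivalent to $\mathbb{L}$,
so the operator $F\oplus I$ shows that the middle term is at most $G(\kappa)$.
Now let $\kappa$ decrease to $\cond(\mathbb{A},\mathbb{A}')$.
\end{proof}

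\begin{rem}\label{rem:endpoint}
For $\kappa=1$ and pure families, the liftings $Y$ and $Z$ in the proof of
Theorem \ref{thm:lifting} need no correction. Indeed, $X$ is then unitary,
and this forces the contraction $Y$ to agree with $X$ on $\mathfrak{H}$. The
same applies to $Z$, so $ZY$ fixes $\mathfrak{H}$ pointwise. A contraction and
its adjoint have the same fixed vectors. Hence $\ker(I-ZY)$ reduces
$\mathbb{W}$, and its orthogonal complement is a residual summand. Thus
$ZY=I$, likewise $YZ=I$, and $Y$ is unitary. This recovers the classification
up to unitary equivalence in \cite{BDF}.
\end{rem}

\section{Cancellation of residual summands}

The space $\mathfrak{D}=\mathfrak{M}\ominus W_{n}\mathfrak{M}$ reduces the
operators $W_{k}$, $k<n$, to commuting unitaries. We say that $\mathbb{W}$ has
\emph{bounded residual multiplicity} if the spectral multiplicity function of
this unitary family is essentially bounded. For such families we can classify
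$\mathbb{W}$ itself.

A unital ring has \emph{stable rank one} if, whenever $px+p'y=1$, there is an
element $q$ such that $x+qy$ is left invertible. We use three facts about such
a ring $\mathcal{R}$, for which see \cite{Va}. Its left invertible elements
are invertible, the matrix rings $M_{m}(\mathcal{R})$ have stable rank one,
and so does $e\mathcal{R}e$ for every idempotent $e$.

We also use the theorem of Treil \cite{Tr} together with its estimates; see
also \cite[Theorem 0.1]{Wi}. It states that if $x,y$ are in the unit ball of
$H^{\infty}$ and $|x|+|y|\ge\delta>0$ on $\mathbb{D}$, then $g_{1}x+g_{2}y=1$
for some $g_{1},g_{2}\in H^{\infty}$ such that $g_{1}$ is invertible, and
$\|g_{1}\|_{\infty}$, $\|g_{1}^{-1}\|_{\infty}$, $\|g_{2}\|_{\infty}$ are
bounded by a constant depending only on $\delta$.

\begin{lem}\label{lem:sr}
Let $\nu$ be a Borel probability measure on $[0,1]$. The algebra
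$\mathcal{B}$ of bounded analytic functions $\mathbb{D}\to L^{\infty}(\nu)$
has stable rank one.
\end{lem}
\begin{proof}
Give $H^{\infty}$ the topology of locally uniform convergence. By choosing
Borel representatives of Taylor coefficients, we identify the elements of
$\mathcal{B}$ with bounded Borel maps $t\mapsto x_{t}\in H^{\infty}$, modulo
null sets. Suppose that $px+p'y=1$ in $\mathcal{B}$. After multiplying $x$ and
$y$ by the same constant, we may assume that $\|x\|,\|y\|\le1$. There is
$\delta>0$ such that $|x_{t}|+|y_{t}|\ge\delta$ on $\mathbb{D}$ for almost
every $t$.

For $C>0$, the set
\[
\{(f,g,q,u)\in(H^{\infty})^{4}:\|f\|_{\infty},\|g\|_{\infty}\le1,\
\|q\|_{\infty},\|u\|_{\infty}\le C,\ u(f+qg)=1\}
\]
is compact and metrizable. If $C$ is large enough in terms of $\delta$, its
projection onto the first two coordinates contains $(x_{t},y_{t})$ for almost
every $t$: take $u=g_{1}$ and $q=g_{2}/g_{1}$ in Treil's theorem. A continuous
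surjection between compact metric spaces has a Borel right inverse. We
therefore obtain $q,u\in\mathcal{B}$ with $u(x+qy)=1$.
\end{proof}

\begin{thm}\label{thm:cancel}
Let $\mathbb{W}$ and $\mathbb{W}'$ be $(n+1)$-isometries, and assume that
$\mathbb{W}$ has bounded residual multiplicity. The following are equivalent.
\begin{enumerate}
\item[{\rm(1)}] $\mathbb{W}$ is similar to $\mathbb{W}'$.
\item[{\rm(2)}] The characteristic pairs $\mathbb{A}$ and $\mathbb{A}'$ are
similar, and the residual parts $\mathbb{M}$ and $\mathbb{M}'$ are unitarily
equivalent.
\end{enumerate}
When these conditions hold, every similarity in
$\mathcal{I}(\mathbb{A},\mathbb{A}')$ has an invertible lifting in
$\mathcal{I}(\mathbb{W},\mathbb{W}')$.
\end{thm}
\begin{proof}
A similarity of $\mathbb{W}$ and $\mathbb{W}'$ maps $\mathfrak{M}$ onto
$\mathfrak{M}'$. Thus (1) implies (2) by \eqref{eq:lower} and Lemma
\ref{lem:residual}.

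Assume (2). The unitary parts of $\mathbb{M}$ and $\mathbb{M}'$ are unitarily
equivalent direct summands of $\mathbb{W}$ and $\mathbb{W}'$, and we may
discard them. Then $\mathfrak{M}=H^{2}(\mathfrak{D})$, and there is still a
unitary $U\in\mathcal{I}(\mathbb{M},\mathbb{M}')$. There is nothing to prove
if $\mathfrak{D}=\{0\}$. Otherwise, multiplicity theory identifies
$\mathfrak{D}$ with a finite sum $\bigoplus_{j=1}^{m}L^{2}(\Omega_{j},\nu)$,
where $\Omega_{j}\subset[0,1]$, in such a way that the operators
$W_{k}|\mathfrak{D}$, $k<n$, generate the von Neumann algebra of
multiplications by $L^{\infty}(\nu)$. An operator commutes with $\mathbb{M}$
precisely when it is multiplication by a bounded analytic function with values
in the commutant of this algebra. Hence
\[
\mathcal{I}(\mathbb{M},\mathbb{M})\cong eM_{m}(\mathcal{B})e,\qquad
e=\operatorname{diag}(\chi_{\Omega_{1}},\dots,\chi_{\Omega_{m}}),
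\]
and this ring has stable rank one by Lemma \ref{lem:sr}.

Let $X\in\mathcal{I}(\mathbb{A},\mathbb{A}')$ be a similarity, and let $Y$ and
$Z$ be liftings of $X$ and $X^{-1}$. The operator $N=I-ZY$ lifts zero, so it
belongs to $\mathcal{I}(\mathbb{W},\mathbb{M})$. The elements
\[
x=U^{*}Y|\mathfrak{M},\qquad y=N|\mathfrak{M},\qquad p=ZU
\]
of $\mathcal{I}(\mathbb{M},\mathbb{M})$ satisfy $px+y=1$. Choose $q$ in this
ring so that $x+qy$ is invertible, and set $Y_{1}=Y+UqN$. This is another
lifting of $X$. It maps $\mathfrak{M}$ bijectively onto $\mathfrak{M}'$, since
its restriction is $U(x+qy)$, and it induces the bijection $X$ on the
quotients. Therefore $Y_{1}$ is invertible.
\end{proof}

\section{Similarity of functional models}

We now take $n=1$ and recall the model of \cite[Section 5]{BDF}. Let
$\Theta:\mathbb{D}\to\mathcal{L}(\mathfrak{E})$ be contractive and analytic,
and set
\[
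\Delta(\zeta)=(I-\Theta(\zeta)^{*}\Theta(\zeta))^{1/2},\quad
\zeta\in\mathbb{T},\qquad\mathfrak{D}=(\Delta L^{2}(\mathfrak{E}))^{-}.
\]
We regard $H^{2}(\mathfrak{E})$ as a subspace of $L^{2}(\mathfrak{E})$, and we
write $w$ for the analytic variable in $H^{2}(\mathfrak{D})$. The bi-isometry
$\mathbb{W}(\Theta)$ acts on $H^{2}(\mathfrak{E})\oplus H^{2}(\mathfrak{D})$ by
\begin{equation}\label{eq:model}
W_{0}(f\oplus g)=\zeta f\oplus\zeta g,\qquad
W_{1}(f\oplus g)=\Theta f\oplus(\Delta f+wg).
\end{equation}
It is pure, and every pure bi-isometry is unitarily equivalent to one of this
form. Here $\mathfrak{M}=H^{2}(\mathfrak{D})$, and the characteristic pair
consists of the multiplications by $\zeta$ and $\Theta$ on
$H^{2}(\mathfrak{E})$. The extension $\wt{\mathbb{W}}(\Theta)$ is given by
\eqref{eq:model} with $f\in L^{2}(\mathfrak{E})$. In particular, $\wt{W}_{1}$
is the minimal isometric dilation of multiplication by $\Theta$ on
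$L^{2}(\mathfrak{E})$.

Call $\Theta$ and $\Theta'$ \emph{similar} if $\Xi\Theta=\Theta'\Xi$ for some
bounded analytic function
$\Xi:\mathbb{D}\to\mathcal{L}(\mathfrak{E},\mathfrak{E}')$ with a bounded
analytic inverse. Let $\cond(\Theta,\Theta')$ be the infimum of
$\|\Xi\|_{\infty}\|\Xi^{-1}\|_{\infty}$ over all such $\Xi$. The operators
which intertwine two unilateral shifts are exactly the bounded analytic
multipliers, so $\cond(\Theta,\Theta')=\cond(\mathbb{A},\mathbb{A}')$. Finally,
let $\mathbb{L}_{\infty}$ be the residual bi-isometry formed by the
multiplications by $\zeta$ and $w$ on $H^{2}(L^{2}(\ell^{2}))$.

\begin{thm}\label{thm:main}
Any two contractive analytic functions
$\Theta:\mathbb{D}\to\mathcal{L}(\mathfrak{E})$ and
$\Theta':\mathbb{D}\to\mathcal{L}(\mathfrak{E}')$ satisfy
\[
\cond(\Theta,\Theta')\le
\cond(\mathbb{W}(\Theta)\oplus\mathbb{L}_{\infty},
\mathbb{W}(\Theta')\oplus\mathbb{L}_{\infty})
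\le G(\cond(\Theta,\Theta')).
\]
In particular, $\Theta$ is similar to $\Theta'$ if and only if
$\mathbb{W}(\Theta)\oplus\mathbb{L}_{\infty}$ is similar to
$\mathbb{W}(\Theta')\oplus\mathbb{L}_{\infty}$.
\end{thm}
\begin{proof}
The unitary $\wt{W}_{0}$ is absolutely continuous by \eqref{eq:model}, and so
is its restriction to $\ker\wt{W}_{1}^{*}$. The direct sum of this restriction
with a bilateral shift of infinite multiplicity is again such a shift. Hence
$\mathbb{S}\oplus\mathbb{L}_{\infty}$ is unitarily equivalent to
$\mathbb{L}_{\infty}$, where $\mathbb{S}$ is the shift part of
$\wt{\mathbb{W}}(\Theta)$. The same holds for $\Theta'$. We can now repeat the
proof of Theorem \ref{thm:general} with $\mathbb{L}=\mathbb{L}_{\infty}$, using
part (2) of Theorem \ref{thm:lifting}.
\end{proof}

\begin{thm}\label{thm:finite}
Assume that $\rank\Delta(\zeta)$ is essentially bounded, as it is when
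$\dim\mathfrak{E}<\infty$. Then $\mathbb{W}(\Theta)$ is similar to
$\mathbb{W}(\Theta')$ if and only if
\begin{enumerate}
\item[{\rm(1)}] $\Theta$ is similar to $\Theta'$, and
\item[{\rm(2)}] $\rank\Delta(\zeta)=\rank\Delta'(\zeta)$ for almost every
$\zeta\in\mathbb{T}$.
\end{enumerate}
\end{thm}
\begin{proof}
The residual part of $\mathbb{W}(\Theta)$ equals its own shift part. Its
unitary equivalence class thus amounts to that of multiplication by $\zeta$ on
$\mathfrak{D}$, an absolutely continuous unitary with multiplicity function
$\rank\Delta(\zeta)$. Apply Theorem \ref{thm:cancel}.
\end{proof}

\section{Examples of extremal and nonsimilar bi-isometries}

We show first that the function $G$ cannot be replaced by a smaller one,
whatever residual summands are allowed. Fix $\kappa>1$, keep the notation
$r=\kappa^{-1/2}$ and $\rho=G(\kappa)^{1/2}$, and define
\[
\Theta(z)=T=\begin{bmatrix}r&1-r^{2}\\ 0&-r\end{bmatrix},\qquad
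\Theta'(z)=\begin{bmatrix}r&(1-r^{2})z\\ 0&-r\end{bmatrix}.
\]
Let $S$ be the shift on $H^{2}$, let $k_{\lambda}(w)=(1-\bar{\lambda}w)^{-1}$,
and let $\mathfrak{Q}$ be the span of $k_{r}$ and $k_{-r}$. Then $T$ is the
matrix of the compression of $S$ to $\mathfrak{Q}$ in the orthonormal basis
\[
\sqrt{1-r^{2}}\,\frac{w+r}{1+rw}\,k_{r}(w),\qquad\sqrt{1-r^{2}}\,k_{-r}(w).
\]
We identify $\mathbb{C}^{2}$ with $\mathfrak{Q}$. Thus $T$ is a contraction
with defect of rank one, $S$ is its minimal isometric dilation, and
$T^{*}k_{\pm r}=\pm rk_{\pm r}$. On $\mathbb{T}$ we have
\begin{equation}\label{eq:conj}
\Theta'(\zeta)=D(\zeta)TD(\zeta)^{*},\qquad
D(\zeta)=\operatorname{diag}(\zeta,1).
\end{equation}
Hence $\Theta'$ is contractive as well, and
$\rank\Delta(\zeta)=\rank\Delta'(\zeta)=1$.

\begin{prop}\label{prop:sharp}
These functions have the following properties.
\begin{enumerate}
\item[{\rm(1)}] $\cond(\Theta,\Theta')=\kappa$.
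\item[{\rm(2)}] For all residual bi-isometries $\mathbb{L}$ and $\mathbb{L}'$,
\[
\cond(\mathbb{W}(\Theta)\oplus\mathbb{L},
\mathbb{W}(\Theta')\oplus\mathbb{L}')\ge G(\kappa).
\]
\item[{\rm(3)}] $\mathbb{W}(\Theta)$ and $\mathbb{W}(\Theta')$ are similar, but
\[
\log\cond(\mathbb{W}(\Theta),\mathbb{W}(\Theta'))\ge
\frac{\pi^{2}}{2}\Bigl(\log\frac{\sqrt{\kappa}+1}{\sqrt{\kappa}-1}\Bigr)^{-1}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Set $t=(1-r^{2})/(2r)$. A comparison of entries shows that the bounded
analytic solutions of $\Xi\Theta=\Theta'\Xi$ are
\begin{equation}\label{eq:Xi}
\Xi=\begin{bmatrix}f&t(f-zg)\\ 0&g\end{bmatrix},\qquad f,g\in H^{\infty}.
\end{equation}
Such a function is invertible exactly when $f$ and $g$ are. For $f=g=1$, the
matrix $\Xi(z)$ and its inverse have the same norm $s$, and
$s-s^{-1}=t|1-z|\le r^{-1}-r$. Thus $\cond(\Theta,\Theta')\le\kappa$. Equality
will follow from (2) and Theorem \ref{thm:main}, because $G$ is strictly
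increasing.

To prove (2), let $Y$ be a similarity between the two direct sums with
$\|Y\|=\|Y^{-1}\|=\sigma$. We must show that $\sigma\ge\rho$. The operator $Y$
lifts an invertible function \eqref{eq:Xi}. Denote by $B$ and $B'$ the second
members of $\wt{\mathbb{W}}(\Theta)\oplus\mathbb{L}$ and
$\wt{\mathbb{W}}(\Theta')\oplus\mathbb{L}'$, so that $\wt{Y}B=B'\wt{Y}$. Use
$D^{*}$ to change coordinates in the subspace $L^{2}(\mathbb{C}^{2})$ of the
second space. By \eqref{eq:conj}, both $B$ and $B'$ are then isometric
liftings of $I\otimes T$ on $L^{2}\otimes\mathfrak{Q}$. Each of them therefore
contains, as a direct summand, the minimal dilation $I\otimes S$ on
$L^{2}\otimes H^{2}$. In these coordinates $\wt{Y}$ lifts multiplication by
\[
D^{*}\Xi=\frac{x_{+}+x_{-}}{2}\,I+\frac{x_{+}-x_{-}}{2r}\,T,
\qquad x_{+}=\bar{\zeta}f,\quad x_{-}=g.
\]
Consequently,
\begin{equation}\label{eq:eigen}
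\wt{Y}^{*}(\varphi\otimes k_{\pm r})=
\overline{x_{\pm}}\,\varphi\otimes k_{\pm r},\qquad\varphi\in L^{2}.
\end{equation}

The quotient $u=x_{-}/x_{+}=\zeta g/f$ belongs to $H^{\infty}$ and vanishes at
the origin, while its essential range $\Sigma$ on $\mathbb{T}$ omits zero. We
claim that $\Sigma$ meets the negative real axis. Otherwise zero lies in the
unbounded component of $\mathbb{C}\setminus\Sigma$, and Runge's theorem gives a
polynomial $p$ with $|p(0)|>\max_{\Sigma}|p|$, contrary to the maximum
principle for $p\circ u$. Hence the essential range of the pair
$(x_{+},x_{-})$ contains a point $(\alpha_{+},\alpha_{-})$ with
$\alpha_{-}/\alpha_{+}<0$. Multiplying $Y$ by a unimodular constant, we may
assume that
\[
\alpha_{+}>0>\alpha_{-}.
\]

Given a unit vector $\varphi\in L^{2}$, let $\iota$ and $\iota'$ be the
isometries $v\mapsto\varphi\otimes v$ from $H^{2}$ into the spaces of $B$ and
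$B'$. Their ranges reduce $B$ and $B'$. Thus $\iota'^{*}\wt{Y}\iota$ and
$\iota^{*}\wt{Y}^{-1}\iota'$ commute with $S$, and their average is
multiplication by some $h_{\varphi}\in H^{\infty}$. From \eqref{eq:eigen} we
obtain
\[
h_{\varphi}(\pm r)=\frac{1}{2}\int_{\mathbb{T}}
(x_{\pm}+x_{\pm}^{-1})\,|\varphi|^{2}\,\frac{|d\zeta|}{2\pi}.
\]
On the other hand, multiplication by $h_{\varphi}$ equals $R^{*}\Psi R$, where
\[
R=\frac{1}{\sqrt{2}}\begin{bmatrix}\iota\\ \iota'\end{bmatrix},\qquad
\Psi=\begin{bmatrix}0&\wt{Y}^{-1}\\ \wt{Y}&0\end{bmatrix}.
\]
Here $R$ is an isometry and $\Psi$ is an involution of norm $\sigma$. Lemma
\ref{lem:inv}(2), applied to the vectors $Rk_{\lambda}/\|k_{\lambda}\|$, gives
$h_{\varphi}(\mathbb{D})\subset E_{\sigma}$.

Now choose unit vectors $\varphi_{j}$ supported where $(x_{+},x_{-})$ is
within $1/j$ of $(\alpha_{+},\alpha_{-})$. A subsequence of
$(h_{\varphi_{j}})$ converges locally uniformly to an analytic function
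$h:\mathbb{D}\to E_{\sigma}$ such that
\[
h(r)=\frac{\alpha_{+}+\alpha_{+}^{-1}}{2}\ge1,\qquad
h(-r)=\frac{\alpha_{-}+\alpha_{-}^{-1}}{2}\le-1.
\]
The odd part $h_{1}(w)=(h(w)-h(-w))/2$ also takes values in the convex
symmetric set $E_{\sigma}$, and $h_{1}(r)\ge1$. If $\sigma<\rho$, then
$\psi=a^{-1}\circ h_{1}$ satisfies $\|\psi\|_{\infty}<1$, $\psi(0)=0$ and
$\psi(r)\ge r$. This contradicts the Schwarz lemma, and (2) is proved.

The similarity in (3) follows from Theorem \ref{thm:finite}. For the estimate,
repeat the argument above with no residual summands. Both spaces are now equal
to $L^{2}\otimes H^{2}$, and $\wt{Y}$ commutes with the multiplications by
$\zeta$ and $w$. Hence $\wt{Y}$ is multiplication by a scalar function
$y_{\zeta}(w)$, analytic in $w$, such that
$\sigma^{-1}\le|y_{\zeta}|\le\sigma$ and $y_{\zeta}(\pm r)=x_{\pm}(\zeta)$ for
almost every $\zeta$. A normal family argument produces an analytic function
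$y$ with the same bounds and $y(\pm r)=\alpha_{\pm}$. Write $y=e^{v}$. Then
$|\operatorname{Re}v|\le\log\sigma$, and the Schwarz lemma for a strip gives
$(1-|w|^{2})|v'(w)|\le(4/\pi)\log\sigma$. Therefore
\[
\pi\le|v(r)-v(-r)|\le\frac{4\log\sigma}{\pi}\,\log\frac{1+r}{1-r},
\]
which is the required bound for $\log\sigma^{2}$.
\end{proof}

In view of \eqref{eq:asymp}, the constant in the simpler bound $4\kappa$ is
best possible, and near $\kappa=1$ the logarithmic modulus of continuity cannot
be replaced by a H\"older one. Part (3) shows that in Theorem \ref{thm:finite}
the condition number may have to grow exponentially in $\sqrt{\kappa}$, even
for $2\times2$ matrices. Replacing $(W_{0},W_{1})$ by
$(W_{0},\dots,W_{0},W_{1})$, we see that Theorem \ref{thm:general} is sharp for
every $n$.

The other inequality in Theorem \ref{thm:main} is also attained for every
$\kappa$.

\begin{example}
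Let $\omega$ equal $1$ on one half of $\mathbb{T}$ and $\kappa$ on the other.
Let $\mathbb{W}$ be the pair of coordinate multiplications on
$H^{2}(\mathbb{T}^{2})$, and let $\mathbb{W}'$ be the same pair acting on this
space with the norm $\|\omega(\zeta_{0}\bar{\zeta}_{1})h\|_{2}$. In both cases
the first isometry is a shift, so these bi-isometries are their own
characteristic pairs. The first inequality in Theorem \ref{thm:main} is
therefore an equality, and we check that the common value is $\kappa$.

The similarities are the multiplications by invertible functions
$f\in H^{\infty}(\mathbb{D}^{2})$. Passing to the unitary extensions, we find
that the condition number is
$\|\omega f\|_{\infty}\|(\omega f)^{-1}\|_{\infty}$. The mean of
$\log|\omega f|$ over almost every circle
$\{(\lambda\zeta_{0},\lambda\zeta_{1}):\lambda\in\mathbb{T}\}$ is
$\log\omega(\zeta_{0}\bar{\zeta}_{1})+\log|f(0)|$. Hence the condition number
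is at least $\kappa$, with equality for $f=1$.
\end{example}

Next we show that $\mathbb{L}_{\infty}$ cannot be dropped from Theorem
\ref{thm:main}, and that Theorem \ref{thm:finite} fails for infinite rank.

\begin{example}
Fix $0<s<1$ and consider the constant functions
\[
\Theta=\begin{bmatrix}0&I\\ 0&0\end{bmatrix},\qquad\Theta'=s\Theta
\]
on $\mathfrak{E}=\ell^{2}\oplus\ell^{2}$. The choice
$\Xi=\operatorname{diag}(sI,I)$ gives $\cond(\Theta,\Theta')\le1/s$, which can
be as close to $1$ as we wish. Both $\Delta$ and $\Delta'$ have infinite rank
everywhere. Nevertheless, $\mathbb{W}(\Theta)$ and $\mathbb{W}(\Theta')$ are
not similar.

To see this, note that the condition
$\mathfrak{M}\subset\wt{W}_{1}\wt{\mathfrak{K}}$ is invariant under similarity.
By \eqref{eq:model}, it holds exactly when every element of $\mathfrak{D}$ has
the form $\Delta f$ with $f\in L^{2}(\mathfrak{E})$ and $\Theta f=0$. This is
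true for $\Theta$, because $\Delta$ is the projection onto $\ker\Theta$. It is
false for $\Theta'$, because $\mathfrak{D}'=L^{2}(\mathfrak{E})$, while
$\Delta'f=f$ whenever $\Theta'f=0$.
\end{example}

Finally, it is essential in Theorem \ref{thm:general} that only one isometry
is left out when $\mathfrak{M}$ is formed.

\begin{example}
Let $(W_{0},W_{1})$ be the model of the scalar function $\Theta=0$. The triples
$(W_{0},W_{1},W_{1})$ and $(W_{0},W_{1},-W_{1})$ are $\{0\}$-pure, and both
compress to $(S,0,0)$ on the shift part of $W_{0}$. However, the only operator
intertwining them is zero. They do not become similar when triples with
unitary first member are added. Indeed, a similarity would induce an invertible
operator between the shift parts of the first members, and this operator is a
compression of an intertwiner of the original triples.
\end{example}

\begin{thebibliography}{99}

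\bibitem{ALY} J. Agler, Z. A. Lykova, and N. J. Young, \emph{On the operators
with numerical range in an ellipse}, J. Funct. Anal. \textbf{287} (2024).

\bibitem{BS} J. A. Ball and H. Sau, \emph{Dilation and model theory for pairs
of commuting contractions}, arXiv:2308.07589.

\bibitem{BDF2} H. Bercovici, R. G. Douglas, and C. Foias, \emph{Bi-isometries
and commutant lifting}, arXiv:0805.3832.

\bibitem{BDF} H. Bercovici, R. G. Douglas, and C. Foias, \emph{Canonical models
for bi-isometries}, arXiv:1012.0942.

\bibitem{BCL} C. A. Berger, L. A. Coburn, and A. Lebow, \emph{Representation
and index theory for $C^{*}$-algebras generated by commuting isometries},
J. Funct. Anal. \textbf{27} (1978), 51--99.

\bibitem{Cr} M. Crouzeix, \emph{Bounds for analytical functions of matrices},
Integral Equations Operator Theory \textbf{48} (2004), 461--477.

\bibitem{GS} S. Ghosh and H. Sau, \emph{Functional model for isometric pairs
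satisfying an automorphic covariance relation, I}, arXiv:2610.26773.

\bibitem{Kr} T. L. Kriete III, \emph{Similarity of canonical models}, Bull.
Amer. Math. Soc. \textbf{76} (1970), 326--330.

\bibitem{LV} O. Lehto and K. I. Virtanen, \emph{Quasiconformal mappings in the
plane}, second edition, Springer, 1973.

\bibitem{MSS} A. Maji, J. Sarkar, and T. R. Sankar, \emph{Pairs of commuting
isometries, I}, Studia Math. \textbf{248} (2019), 171--189.

\bibitem{MP} S. McCullough and J. E. Pascoe, \emph{Geometric dilations and
operator annuli}, arXiv:2202.08872.

\bibitem{Ne} Z. Nehari, \emph{Conformal mapping}, McGraw-Hill, 1952.

\bibitem{NF} B. Sz.-Nagy and C. Foias, \emph{On contractions similar to
isometries and Toeplitz operators}, Ann. Acad. Sci. Fenn. Ser. A I Math.
\textbf{2} (1976), 553--564.

\bibitem{book} B. Sz.-Nagy, C. Foias, H. Bercovici, and L. K\'erchy,
\emph{Harmonic analysis of operators on Hilbert space}, second edition,
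Springer, 2010.

\bibitem{Tr} S. Treil, \emph{The stable rank of the algebra $H^{\infty}$ equals
$1$}, J. Funct. Anal. \textbf{109} (1992), 130--154.

\bibitem{Va} L. N. Vaserstein, \emph{Bass's first stable range condition},
J. Pure Appl. Algebra \textbf{34} (1984), 319--330.

\bibitem{Wa} R. B. Warfield, Jr., \emph{Stable equivalence of matrices and
resolutions}, Comm. Algebra \textbf{6} (1978), 1811--1828.

\bibitem{Wi} B. D. Wick, \emph{Stabilization in
$H^{\infty}_{\mathbb{R}}(\mathbb{D})$}, arXiv:0809.1573.

\end{thebibliography}

\end{document}
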